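# An exact rate region for the multiple-access channel with noiseless feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rate region for the two-user discrete memoryless multiple-access channel (MAC) with noiseless feedback. It is described by one channel use and finite auxiliary variables. It contains the Venkataramanan–Pradhan region, strictly for some channels, and its closure is the capacity region. The proof reduces the feedback problem exactly to a common-output two-way channel with the single extra constraint $R_1+R_2\le I(X_1X_2;Y)$. We obtain closed-form capacity regions for a new class of channels. For the binary noisy adder we raise the achievable symmetric rate from $0.43879$ to $0.4421$ bits. As in the Venkataramanan–Pradhan theorem, the auxiliary alphabets have no cardinality bound.

## 1. Previous results

Let $W(y|x_1,x_2)$ be a MAC with finite alphabets. Let $\mathcal C_{FB}$ be its average-error capacity region when both encoders see all past outputs. Rates are nonnegative, logarithms are to base 2, and $h$ is the binary entropy function.

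**Cover and Leung [1]** proved that, for any finite $U$ and any law $P_UP_{X_1|U}P_{X_2|U}W$, the region $\mathcal C_{FB}$ contains all pairs with
$$R_1\le I(X_1;Y|X_2U),\quad R_2\le I(X_2;Y|X_1U),\quad R_1+R_2\le I(X_1X_2;Y).\tag{1}$$
This is tight when one input is a function of the other input and the output [2]. It is not tight for the Gaussian MAC, whose capacity region was found by Ozarow [3].

**Kramer [4]** characterized $\mathcal C_{FB}$ by a limit of multi-letter expressions. In his $M$-letter extension of (1), user $i$ draws $X_{it}$ from $(U,X_i^{t-1},Y^{t-1})$. The bounds are
$$R_1\le \frac1M\sum_{t=1}^M I(X_{1t};Y_t|X_2^tY^{t-1}U),\qquad R_1+R_2\le\frac1M\sum_{t=1}^M I(X_{1t}X_{2t};Y_t|Y^{t-1}),\tag{2}$$
with the symmetric bound on $R_2$.

**Bross and Lapidoth [5]** enlarged (1) by adding a separate phase of two-way exchange.

**Venkataramanan and Pradhan [6, Theorem 1]** proved the following. Let $(U,A,B,X_1,X_2,Y)$ have law $P_UP_{AB}P_{X_1|UA}P_{X_2|UB}W$, and put $S=(U,A,B,Y)$. Suppose it is coupled to an identically distributed copy, marked by tildes, through the joint law
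$$P_{\tilde S\tilde X_1\tilde X_2}\,Q_{A|\tilde S\tilde X_1}\,Q_{B|\tilde S\tilde X_2}\,P_UP_{X_1|UA}P_{X_2|UB}W.\tag{3}$$
Then the following rates are achievable:
$$\begin{aligned}
R_1&\le I(X_1;Y|X_2BU\tilde S\tilde X_2)-\big(I(A;X_2|YBU\tilde S\tilde X_2)-I(U;Y|\tilde U\tilde Y)\big)^+,\\
R_2&\le I(X_2;Y|X_1AU\tilde S\tilde X_1)-\big(I(B;X_1|YAU\tilde S\tilde X_1)-I(U;Y|\tilde U\tilde Y)\big)^+,\\
R_1+R_2&\le I(X_1X_2;Y|U\tilde S)+I(U;Y|\tilde U\tilde Y).
\end{aligned}\tag{4}$$
Write $\mathcal R_{VP}$ for the closed convex hull of these regions over all finite auxiliaries.

To my knowledge, [5] and [6] remain the best general single-letter inner bounds. Recent work [8, 9] studies when feedback helps, and other feedback models.

A standard test case is the binary noisy adder $Y=X_1+X_2+N$, with binary inputs and a fair bit $N$. The best bounds I know on its symmetric capacity are $0.43879$ from below [4] and $0.45330$ from above [7]. Region (1) gives $0.43621$.

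## 2. New results

A **regenerative scheme** consists of finite random variables generated as follows.

1. The users hold states $(Z_1,Z_2)$ with some joint law. Each input $X_i$ is a function of $Z_i$, and $Y\sim W(\cdot|X_1,X_2)$.
2. The users hold a possibly empty conversation $V=(V_1,\dots,V_k)$. They speak alternately, and the speaker $i$ draws $V_l$ from a kernel $p(v_l|z_i,y,v^{l-1})$.
3. Each user privately draws a new state $Z_i'$ from a kernel $p(z_i'|z_i,y,v)$.

The only requirement is that $(Z_1',Z_2')$ has the same law as $(Z_1,Z_2)$. Define the **leakages**
$$\ell_1=I(Z_1';Z_2YV|Z_2'),\qquad \ell_2=I(Z_2';Z_1YV|Z_1').$$
The conversation is only an auxiliary variable. No link between the encoders is assumed.

**Theorem 1.** For every regenerative scheme, $\mathcal C_{FB}$ contains all pairs with
$$\begin{aligned}
R_1&\le r_1:=I(X_1;Y|Z_2)-\ell_1,\\
R_2&\le r_2:=I(X_2;Y|Z_1)-\ell_2,\\
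R_1+R_2&\le I(X_1X_2;Y).
\end{aligned}\tag{5}$$
The closure of the union of these regions equals $\mathcal C_{FB}$.

One special case improves all three inequalities of (4) without changing the auxiliaries.

**Corollary 2.** For every law (3), the region
$$R_1\le I(X_1;Y|X_2BU\tilde S\tilde X_2),\quad R_2\le I(X_2;Y|X_1AU\tilde S\tilde X_1),\quad R_1+R_2\le I(X_1X_2;Y)$$
is achievable and contains (4).

Now regard $W$ as a two-way channel in which both users observe $Y$. In a **two-way code** of length $n$, the messages $M_1,M_2$ are independent uniform bit strings, and the users share an independent finite random variable $K$. User $i$ computes $X_{it}$ from $(M_i,K,Y^{t-1})$ and estimates the other message from $(M_i,K,Y^n)$. The code's **input law** is $\frac1n\sum_tP_{X_{1t}X_{2t}}$.

Write $(R_1,R_2)\in\mathcal T(P)$ if, for every $\epsilon>0$ and all large $n$, some two-way code has at least $n(R_i-\epsilon)$ bits in $M_i$, error probability at most $\epsilon$, and input law within $\epsilon$ of $P$. The set of such triples $(R_1,R_2,P)$ is closed, is convex by time sharing, and is preserved by lowering the rates.

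**Theorem 3.**
$$\mathcal C_{FB}=\bigcup_P\big\{(R_1,R_2)\in\mathcal T(P):\ R_1+R_2\le I_P(X_1X_2;Y)\big\}.$$

For the next result, let $W_0(y_0|a_1,a_2)$ be any binary-input MAC for which complementing both inputs merely permutes the outputs. Let $D_\delta$ be the law with $a_2$ uniform and $a_1\oplus a_2\sim\mathrm{Bern}(\delta)$ independent of $a_2$. Under $D_\delta$ put
$$F_1(\delta)=I(a_1;Y_0|a_2),\quad F_2(\delta)=I(a_2;Y_0|a_1),\quad F_0(\delta)=I(a_1a_2;Y_0).$$
Fix $0<\alpha<\frac12$ and $0<p\le1$, and put $\kappa=1-h(\alpha)$. Define a MAC with inputs $X_i=(a_i,b_i)\in\{0,1\}^2$ and output
$$Y=\begin{cases}(Y_0,\ b_1\oplus b_2\oplus N)&\text{with probability }p,\\ \text{an erasure}&\text{otherwise,}\end{cases}\tag{6}$$
where $N\sim\mathrm{Bern}(\alpha)$ and all the noises are independent.

**Theorem 4.**

(a) If each of $F_0,F_1,F_2$ has a maximizer in $[\alpha,1-\alpha]$, then the channel (6) has
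$$\mathcal C_{FB}=\bigcup_{\alpha\le\delta\le1-\alpha}\big\{R_i\le p(F_i(\delta)+\kappa)\ (i=1,2),\ \ R_1+R_2\le p(F_0(\delta)+\kappa)\big\}.$$
The whole region is attained by (5) and time sharing, with $Z_i=X_i$ and no conversation.

(b) Take $Y_0=a_1+a_2$ and $\alpha=\frac13$. Then $(p,\frac{2p}3)\in\mathcal C_{FB}$. If $p\le\frac12$, this pair is outside $\mathcal R_{VP}$. If $(M-1)p\le\frac12$, it is outside the closed convex hull of the $M$-letter regions (2).

**Theorem 5.** The pair $(0.4421,\,0.4421)$ is achievable on the binary noisy adder with feedback.

**Scope.** The substance of Theorem 1 is achievability. Its converse uses states that grow with the block length, so the theorem is not an algorithm for computing $\mathcal C_{FB}$. Section 7 shows that any such algorithm would also compute the capacity region of every common-output two-way channel.

**Sources of ideas.** Applying (1) to code trees is due to Kramer [4]. Stationarity conditions appear in [6, 12], and zero leakage is analogous to the invariance conditions of graph-based coding [13]. Lemma 7 is inspired by Schalkwijk's bootstrapping, and Section 6 uses his method of subdividing a square [11]. Lemma 8 is a two-user analogue of posterior matching [14]. Other connections between feedback MACs and two-way channels appear in [5, 9, 10].

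## 3. Reduction to the two-way channel

We repeatedly use the following fact.

**(F)** If $G-(X_1,X_2)-Y$ is a Markov chain, then $I(X_1;Y|X_2G)=H(Y|X_2G)-H(Y|X_1X_2)$. Hence this quantity cannot increase when such a $G$ is enlarged. The same holds for $I(X_2;Y|X_1G)$ and $I(X_1X_2;Y|G)$. In particular, the three quantities without $G$ are concave in the joint input law.

### 3.1 Shuffling

The sum-rate bounds in (2) and (4) lose whatever the receiver can predict from the past. The encoders can remove this loss by interleaving many copies of a code in an order the receiver does not know.

**Lemma 6.** If $(R_1,R_2)\in\mathcal T(P)$ and $R_1+R_2\le I_P(X_1X_2;Y)$, then $(R_1,R_2)\in\mathcal C_{FB}$.

*Proof.* Fix a two-way code with length $n$, message lengths $k_1,k_2$, error probability at most $\epsilon$, and input law $\bar P$.

For $m\ge n$, run $m^2$ independent copies of it in $m+n-1$ rounds. In each of the first $m$ rounds, $m$ copies start. Every running copy makes one channel use per round. Within each round, the uses are ordered by an independent uniformly random permutation. The total length is $L=nm^2$.

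Let $U$ consist of the permutations and the shared randomness of all copies. Let $\mathbf M_i$ be the list of user $i$'s messages. The pair $(U,\mathbf M_i)$ determines a strategy $T_i$, that is, a list of maps $\mathcal Y^{s-1}\to\mathcal X_i$ for $s=1,\dots,L$. The two strategies are independent given $U$.

Regard $L$ uses of $W$ as one use of a MAC with inputs $T_1,T_2$ and output $Y^L$. A feedback code for this MAC is a feedback code for $W$. We apply (1) to it.

By (F) and Fano's inequality for each copy,
$$I(T_1;Y^L|T_2U)\ge I(\mathbf M_1;Y^L|\mathbf M_2U)\ge m^2\big((1-\epsilon)k_1-1\big),$$
and likewise for user 2. The chain rule gives $H(Y^L|T_1T_2)=L\,H_{\bar P}(Y|X_1X_2)$.

It remains to bound $H(Y^L)$. Let $\mathbf Y$ be the array of outputs indexed by copy and by step within the copy. For every value of the permutations, the copies are independent runs of the code, because $W$ is memoryless. So $\mathbf Y$ is independent of the permutations. Given $\mathbf Y$, the output strings of the rounds are therefore independent, and each is uniform on its type class.

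Each of the rounds $n,\dots,m$ contains $nm$ outputs from distinct copies, with exactly $m$ copies at each step. The type $\hat P$ of such a round has mean $\bar P_Y$, and its entries have variance $O(1/m)$. Its type class has at least $(nm+1)^{-|\mathcal Y|}2^{nmH(\hat P)}$ elements. Thus, as $m\to\infty$,
$$H(Y^L)\ge H(Y^L|\mathbf Y)\ge(m-n+1)\,nm\,\big(H_{\bar P}(Y)-o(1)\big).$$
Hence $I(T_1T_2;Y^L)\ge L\big(I_{\bar P}(X_1X_2;Y)-o(1)\big)$.

Divide the three bounds by $L$ and let $m\to\infty$. Then let $n\to\infty$ and $\epsilon\to0$, with $\bar P\to P$. Since $\mathcal C_{FB}$ is closed, the lemma follows. ∎

### 3.2 Removing the conversation

In a **protocol**, the users hold independent finite random variables $\Omega_1,\Omega_2$. They build a common transcript by a fixed finite sequence of moves of two kinds.

- In an *announcement*, a specified user $i$ appends a function of $\Omega_i$ and the transcript.
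- In a *channel move*, each user $i$ computes an input from $\Omega_i$ and the transcript, and the output of $W$ is appended.

Suppose there are $n\ge1$ channel moves, with average input law $\bar P$. Let $\Pi_t$ be the transcript just before the $t$-th channel move. Put
$$J_1=\sum_{t=1}^nI(X_{1t};Y_t|\Omega_2\Pi_t),\qquad J_2=\sum_{t=1}^nI(X_{2t};Y_t|\Omega_1\Pi_t).$$

**Lemma 7.** For every protocol, $(J_1/n,J_2/n)\in\mathcal T(\bar P)$.

*Proof.* Put $j_i=J_i/n$. By (F), $j_1\le I_{\bar P}(X_1;Y|X_2)$. Use shared randomness to draw an i.i.d. input sequence for user 2 and a conditionally i.i.d. codebook for user 1. The point-to-point random coding theorem then gives $(j_1,0)\in\mathcal T(\bar P)$. Similarly $(0,j_2)\in\mathcal T(\bar P)$.

We may therefore assume $j_1,j_2>0$. Let $\theta$ be the largest number in $[0,1]$ with $\theta(j_1,j_2)\in\mathcal T(\bar P)$. Convexity gives $\theta\ge\frac12$. We show that $\theta=1$.

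Suppose there are $k$ announcements. Let $c(l)$ be the conditional entropy of the $l$-th one, given the listener's $\Omega$ and the earlier transcript. Let $c_i$ be the sum of $c(l)$ over the announcements of user $i$. For the final transcript $\Pi$, independence of $\Omega_1,\Omega_2$ and the chain rule give
$$I(\Omega_1;\Omega_2\Pi)=J_1+c_1,\qquad I(\Omega_2;\Omega_1\Pi)=J_2+c_2.\tag{7}$$

Fix a positive integer $\tau$ with $\tau\theta\min(j_1,j_2)>1+c(l)$ for every $l$. For small $\delta>0$ and large $m$, build a two-way code as follows. All codebooks, hash functions and pads come from the shared randomness.

1. User $i$ uses $\lfloor m(J_i+c_i-\delta)\rfloor$ message bits to select a word $\Omega_i^m$ from an i.i.d. codebook. These words drive $m$ copies of the protocol in lockstep. Channel moves are performed directly.
2. At the $l$-th announcement, the speaker randomly hashes its $m$ symbols to $\lceil m(c(l)+\delta)\rceil$ bits. The users run a two-way code of length $m\tau$ for the point $\theta(j_1,j_2)\in\mathcal T(\bar P)$. This code carries the hash, which fits by the choice of $\tau$. All its remaining positions, in both directions, carry fresh message bits.
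3. The messages of each embedded code are masked by one-time pads, so they are uniform and independent of the past. The listener recovers the $m$ announced symbols from the hash by Slepian–Wolf decoding.

Compare this with an ideal run in which all announcements are delivered correctly. In the ideal run, the $m$ copies of $(\Omega_1,\Omega_2,\Pi)$ are i.i.d. So each of the $k$ Slepian–Wolf decodings fails with probability $o(1)$, as does each embedded code. The real run therefore agrees with the ideal run with probability $1-o(1)$, and the overall input law tends to $\bar P$.

In the ideal run, every unselected codeword of user 1 is independent of $(\Omega_2^m,\Pi^m)$. By (7), user 2 finds the selected codeword by joint typicality with probability $1-o(1)$. The same holds in the other direction.

The total length is $m(n+k\tau)$, and other lengths are reached by negligible padding. The number of message bits of user $i$ is at least
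$$m(J_i+c_i)+km\tau\theta j_i-mc_i-O(m\delta)=m(n+k\tau\theta)j_i-O(m\delta).$$
Letting $\delta\to0$ gives
$$\frac{n+k\tau\theta}{n+k\tau}\,(j_1,j_2)\in\mathcal T(\bar P).$$
If $\theta<1$, this factor lies in $(\theta,1]$, contradicting the choice of $\theta$. ∎

### 3.3 Proof of Theorem 3

Lemma 6 gives one inclusion. For the other, take a sequence of feedback codes achieving $(R_1,R_2)$. Each is a protocol with $\Omega_i=M_i$ and no announcements. Fano's inequality and (F) give
$$\begin{gathered}J_1=I(M_1;Y^n|M_2)\ge n(R_1-o(1)),\qquad J_2\ge n(R_2-o(1)),\\ I_{\bar P}(X_1X_2;Y)\ge\tfrac1nI(M_1M_2;Y^n)\ge R_1+R_2-o(1).\end{gathered}\tag{8}$$
Apply Lemma 7 and pass to a subsequence along which $\bar P$ converges. ∎

## 4. Proofs of Theorem 1 and Corollary 2

### Achievability

Realize user $i$'s kernels as deterministic functions of a private finite random variable $\omega_i$. Let $O=(Y,V,\omega_2)$ be what user 2 newly observes in one round. The joint law of $(Z_1,\omega_1,Z_2,\omega_2,Y,V)$ has the form
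$$P(z_1,z_2)\,W(y|x_1,x_2)\,\phi(z_1,\omega_1,y,v)\,\psi(z_2,\omega_2,y,v).$$
So $\omega_2$ is independent of $(Z_1,\omega_1)$, and hence of $Z_1'$, given $(Z_2,Y,V)$. Since $Z_2'$ is a function of $(Z_2,O)$, it follows that
$$I(Z_1';Z_2O|Z_2')=H(Z_1'|Z_2')-H(Z_1'|Z_2YV)=\ell_1.\tag{9}$$

Consider the following protocol. User 1 samples an initial pair $(Z_{1,1},Z_{2,1})$ from the state law and announces it. The users then run $n$ rounds of the scheme, with fresh private randomness in each round. By stationarity, every round has the law of the scheme.

Put
$$G_t=(Z_{1,1},Z_{2,1},O_1,\dots,O_{t-1}),\qquad \Delta_t=I(Z_{1,t};G_t|Z_{2,t}).$$
Then $G_t$ determines $Z_{2,t}$, and $0\le\Delta_t\le\log|\mathcal Z_1|$. The Markov chain $G_t-(Z_{1,t},Z_{2,t})-(O_t,Z_{1,t+1})$ gives
$$\Delta_t\ge I(O_tZ_{1,t+1};G_t|Z_{2,t})\ge I(Y_t;G_t|Z_{2,t})+I(Z_{1,t+1};G_t|Z_{2,t}O_t).$$
The chain rule and (9) give
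$$\Delta_{t+1}=I(Z_{1,t+1};G_tO_t|Z_{2,t+1})=\ell_1+I(Z_{1,t+1};G_t|Z_{2,t}O_t).$$
Subtracting,
$$I(Y_t;G_t|Z_{2,t})\le\ell_1+\Delta_t-\Delta_{t+1}.\tag{10}$$

The pair $(\Omega_2,\Pi_t)$ consists of $G_t$ and user 2's unused randomness, which is independent of $(G_t,X_{1t},Y_t)$. By (F), the $t$-th term of $J_1$ is therefore
$$I(X_{1t};Y_t|G_t)=I(X_1;Y|Z_2)-I(Y_t;G_t|Z_{2,t}).$$
Summing (10) gives $J_1\ge nr_1-\log|\mathcal Z_1|$. Symmetrically, $J_2\ge nr_2-\log|\mathcal Z_2|$.

By Lemma 7 with $n\to\infty$, every pair satisfying (5) lies in $\mathcal T(P_{X_1X_2})$. By Lemma 6 it lies in $\mathcal C_{FB}$.

### Converse

Given a feedback code of length $n$, let $T$ be uniform on $\{1,\dots,n\}$ and put $Z_i=(T,Y^{T-1},M_i)$. Use no conversation. If $T<n$, each user increments $T$ and appends the new output. If $T=n$, each user resets $T$ to 1 and draws a fresh message. This preserves the state law.

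After an increment, $Z_2'$ determines $(Z_2,Y)$. After a reset, $Z_1'$ is independent of $(Z_2,Y)$ given $Z_2'$. Thus $\ell_1=0$, and likewise $\ell_2=0$. Hence $r_i=J_i/n$, and (8) completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Take
$$Z_1=(U,\tilde S,\tilde X_1,A,X_1),\qquad Z_2=(U,\tilde S,\tilde X_2,B,X_2).$$
User 1 announces $A$ and a fresh $U'\sim P_U$, and user 2 announces $B$. Both now know $S$.

User 1 draws $A'\sim Q(\cdot|S,X_1)$ and $X_1'\sim P_{X_1|UA}(\cdot|U',A')$, and sets $Z_1'=(U',S,X_1,A',X_1')$. User 2 acts symmetrically. The state law is preserved because $(S,X_1,X_2)$ and $(\tilde S,\tilde X_1,\tilde X_2)$ have the same law.

The only part of $(Z_2,Y,V)$ not contained in $Z_2'$ is $(\tilde S,\tilde X_2)$. By (3), it is independent of $(Z_1',Z_2')$ given $(U,A,B)$, which is part of $Z_2'$. So $\ell_1=0$, and likewise $\ell_2=0$. Now (5) is the stated region.

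This region contains (4) because
$$I(X_1X_2;Y|U\tilde S)+I(U;Y|\tilde U\tilde Y)\le H(Y|\tilde U\tilde Y)-H(Y|X_1X_2)\le I(X_1X_2;Y).\qquad∎$$

## 5. Exact capacity regions and strict inclusion

**Lemma 8.** Let $(X_1,X_2)\sim P$. Suppose each user $i$ can privately draw $X_i'$ from $(X_i,Y)$ so that $(X_1',X_2')$ has law $P$ and is independent of $Y$. Then the sum rate $I_P(X_1X_2;Y)$ is achievable. If also $X_1'-(X_2',Y)-X_2$ is a Markov chain, then
$$\big(I_P(X_1;Y|X_2),\ I_P(X_2;Y)\big)\in\mathcal C_{FB}.$$

*Proof.* Use $Z_i=X_i$ and no conversation. Independence from $Y$ gives $\ell_1=I(X_1';X_2|X_2'Y)$ and $\ell_2=I(X_2';X_1|X_1'Y)$. Because the draws are private,
$$\begin{aligned}I(X_1;X_2|Y)&=I(X_1X_1';X_2X_2'|Y)\\&=I(X_1';X_2'|Y)+I(X_1;X_2'|X_1'Y)+I(X_1X_1';X_2|X_2'Y)\\&\ge I(X_1;X_2)+\ell_2+\ell_1.\end{aligned}$$
Combine this with the identity
$$I(X_1;Y|X_2)+I(X_2;Y|X_1)-I(X_1X_2;Y)=I(X_1;X_2|Y)-I(X_1;X_2).$$
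We get $r_1+r_2\ge I(X_1X_2;Y)$. Each $r_i$ is at most $I(X_1X_2;Y)$, so both are nonnegative. The pair $(r_1,\,I(X_1X_2;Y)-r_1)$ therefore satisfies (5). Under the Markov condition $\ell_1=0$, which gives the stated point. ∎

*Remark.* Our theorems are proved for finite alphabets, but the Gaussian MAC gives a consistency check. Take jointly Gaussian inputs with correlation $\rho$ between $0$ and Ozarow's sum-rate-optimal value. The residuals $X_i-E[X_i|Y]$ are independent of $Y$, and their correlation has magnitude at least $\rho$. Changing a sign, adding noise at user 1 and rescaling meets both hypotheses of Lemma 8. So the expressions (5) evaluate to the boundary of Ozarow's capacity region, whereas the Gaussian rates computed in [6] fall short of it.

### Proof of Theorem 4(a)

*Converse.* For any $G$ as in (F), subadditivity of entropy gives
$$I(X_1;Y|X_2G)\le p\big(I(a_1;Y_0|a_2G)+\kappa\big),\qquad I(X_1X_2;Y)\le p\big(I(a_1a_2;Y_0)+\kappa\big),\tag{11}$$
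and the symmetric bound for user 2. By (F), $r_1\le I(X_1;Y|X_2)$ and $r_2\le I(X_2;Y|X_1)$. So (11) with constant $G$ bounds every region (5).

Averaging the law of $(a_1,a_2)$ with its complement produces some $D_\delta$. By symmetry and concavity, this lowers none of the three bounds. Each $F_j$ is concave with a maximizer in $[\alpha,1-\alpha]$, so moving $\delta$ to the nearest point of that interval lowers none of them either. The claimed union is closed, so it contains $\mathcal C_{FB}$ by Theorem 1.

*Achievability.* Fix $\delta\in[\alpha,1-\alpha]$. Let $(a_1,a_2)\sim D_\delta$, and let $b_1,b_2$ be independent fair bits. Then (11) holds with equality for constant $G$.

After an erasure, put $X_i'=X_i$. Otherwise write $Y_1=b_1\oplus b_2\oplus N$, and put
$$a_1'=b_1\oplus Y_1\oplus N',\qquad a_2'=b_2,$$
with $b_1',b_2'$ fresh fair bits. Here $N'$ is a private bit of user 1, with its bias chosen so that $N\oplus N'\sim\mathrm{Bern}(\delta)$.

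In the unerased case $(a_1',a_2')=(b_2\oplus N\oplus N',\,b_2)\sim D_\delta$. This pair is independent of $(Y_0,Y_1)$ because $b_1$ is uniform. So $(X_1',X_2')$ has the input law given every value of $Y$.

The Markov condition of Lemma 8 is trivial after an erasure. Otherwise it holds because $X_2'$ contains $b_2$, and $(a_2,Y_0)$ is independent of $(X_1',X_2',Y_1)$.

Lemma 8 gives one corner of the pentagon for $\delta$. Exchanging the users gives the other, and time sharing gives the whole pentagon. ∎

### Proof of Theorem 4(b)

Here $F_1=F_2=h(\delta)$ and $F_0=h(\delta)+1-\delta$. Their unique maximizers are $\frac12$ and $\frac13$, so part (a) applies. Since $\kappa=1-h(\frac13)$, the choice $\delta=\frac13$ gives $R_i\le p$ and $R_1+R_2\le\frac{5p}3$. Thus $R^*=(p,\frac{2p}3)$ is achievable.

*Step 1: a common outer bound.* We claim that every pair in (4) or (2), under the stated condition on $p$, satisfies
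$$R_1\le I(X_1;Y|X_2G),\quad R_2\le I(X_2;Y|X_1G),\quad R_1+R_2\le I(X_1X_2;Y)\tag{12}$$
for some $G$ as in (F) with this property: the values $g$ for which $X_1,X_2$ are independent given $G=g$ have total probability at least $\frac12$.

For (4), take $G=(U,\tilde S)$ and use Corollary 2 and (F). The inputs $\tilde X_1,\tilde X_2$ are independent given $(\tilde U,\tilde A,\tilde B)$. They remain so given that $\tilde Y$ is an erasure, which has probability $1-p$. By (3), $X_1,X_2$ are then independent given $G$.

For (2), take $G=(T,U,Y^{T-1})$ with $T$ uniform on $\{1,\dots,M\}$. The inputs are independent given $G$ whenever all earlier outputs are erasures. This has probability at least $1-(M-1)p$.

*Step 2: compactness.* For a law $\pi$ of $(a_1,a_2)$, put
$$\Phi(\pi)=\big(\pi(a_1\ne a_2),\,H_\pi(a_1|a_2),\,H_\pi(a_2|a_1)\big).$$
Let $\mathcal K$ be the convex hull of all values of $\Phi$, and $\mathcal K_0$ the convex hull of its values on product laws. Both sets are compact. By (11), every pair in Step 1 satisfies
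$$R_1\le p(u+\kappa),\quad R_2\le p(v+\kappa),\quad R_1+R_2\le p\big(h(d)+1-d+\kappa\big)\tag{13}$$
for some $(d,u,v)\in\frac12\mathcal K+\frac12\mathcal K_0$. The pairs satisfying (13) for some such triple form a compact convex set. It suffices to exclude $R^*$ from this set.

*Step 3: excluding $R^*$.* Suppose $R^*$ satisfies (13). The sum bound forces $d=\frac13$, and the first bound forces $u\ge h(\frac13)$.

Write $(d,u,v)$ as a finite mixture of points $\Phi(\pi_\gamma)$, with mixing variable $\Gamma$, in which product laws have weight at least $\frac12$. Put $E=a_1\oplus a_2$. Then
$$h(\tfrac13)\le u=H(E|a_2\Gamma)\le H(E)=h(\tfrac13).$$
So $E\sim\mathrm{Bern}(\frac13)$ is independent of $(a_2,\Gamma)$.

Under a product law $\pi_\gamma$, the bit $a_2$ must then be constant. Otherwise both $\pi_\gamma(a_1=1)$ and $\pi_\gamma(a_1=0)$ would equal $\frac13$. So the product laws contribute nothing to $v$. Every other $\pi_\gamma$ has $H(a_2|a_1)\le H(E)=h(\frac13)$. Hence $v\le\frac12h(\frac13)$, and (13) gives
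$$\tfrac23\le v+\kappa\le1-\tfrac12h(\tfrac13)<0.55,$$
a contradiction. ∎

*Remark.* An extension of (4) is stated without formal proof as Theorem 2 of [6]. We do not use it as a baseline because, as stated, it exceeds capacity. In its notation, take $U,A,B$ constant and $(X_1,X_2)=(A',B')=(\tilde A',\tilde B')\sim D_{1/3}$. On the channel $X_1+X_2$ erased with probability $1-p$, it gives sum rate at least $p(1-p)\log3$. The sum capacity is at most $p$ times that of the unerased adder, hence below $1.583p$ [16]. These conflict at $p=0.001$.

## 6. The binary noisy adder: proof of Theorem 5

The parity of $Y=X_1+X_2+N$ is a fair bit independent of the inputs. An even $Y$ reveals exactly $X_1\text{ OR }X_2$, and an odd $Y$ reveals exactly $X_1\text{ AND }X_2$. Each user therefore sees the other's input through an erasure channel with erasure probability $\frac12$. Consequently
$$I(X_1;Y|Z_2)=\tfrac12H(X_1|Z_2),\qquad I(X_2;Y|Z_1)=\tfrac12H(X_2|Z_1),\tag{14}$$
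and $I(X_1X_2;Y)=h(q)$ whenever $P(0,0)=P(1,1)=q$.

**The scheme.** One user holds $x$ and the other holds $y$. Given the public history, $(x,y)$ is uniform on a known staircase. We describe a staircase by its blocks, written width × height, standing side by side on the $x$-axis. With thresholds $(s,t)$, the holder of $x$ sends $\mathbf 1\{x<s\}$ and the holder of $y$ sends $\mathbf 1\{y\ge t\}$. All lengths below are multiples of $0.1$, so $x$ and $y$ are indices in a finite grid.

A cycle starts with fresh independent $x,y$ in the square $S_1$. After each output, $(x,y)$ is uniform on the part of the staircase consistent with that output. After a public relabelling of each coordinate, the transitions are as follows.

- $S_1$ becomes $S_2$ on AND $=0$ or OR $=1$.
- $S_2$ becomes $S_3$ on OR $=1$. It also becomes $S_3$, with the coordinates exchanged, on AND $=0$.
- $S_3$ becomes $S_4$, $S_5$ or $S_6$ on AND $=0$, OR $=0$ or OR $=1$, respectively.
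- In every other case a new cycle starts.

A cycle visits $S_j$ with probability $w\cdot\text{area}/100$, where $w$ is listed below. The column $E$ is the area on which the two inputs agree.

| | blocks | $(s,t)$ | $w$ | area | $E$ |
|---|---|---|---|---|---|
| $S_1$ | 10×10 | (5, 5) | 1 | 100 | 50 |
| $S_2$ | 5×10, 5×5 | (4, 4) | 1 | 75 | 48 |
| $S_3$ | 4×10, 1×6, 5×1 | (3.5, 2) | 1 | 51 | 36 |
| $S_4$ | 0.5×10, 1×6, 3.5×2, 5×1 | (4, 0.9) | ½ | 23 | 17.8 |
| $S_5$ | 1.5×2, 5×1 | (1.3, 0.8) | ½ | 8 | 5.72 |
| $S_6$ | 3.5×10, 0.5×8, 1×4 | (3, 3) | ½ | 43 | 27 |

When a new cycle starts, user 1 announces two fair coins. One decides which user holds $x$. The other decides whether, throughout the cycle, both users complement their inputs and read $Y$ as $3-Y$.

Let $Z_i$ consist of the coins, the outputs so far in the cycle, and user $i$'s coordinate. Give each state pair probability proportional to its chance of being visited in a cycle. This law is stationary. Both leakages vanish, as in the converse of Theorem 1, because each update either retains everything or starts afresh. The coins ensure that $r_1=r_2$ and $P(0,0)=P(1,1)$.

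**The rates.** Let $\Lambda_j$ be the area of $S_j$ times the value of $H(X_1|Z_2)+H(X_2|Z_1)$ in that state. A vertical section of height $\lambda>t$ contributes $\lambda h(t/\lambda)$ per unit width. A horizontal section of length $\mu>s$ contributes $\mu h(s/\mu)$ per unit height. Shorter sections contribute nothing. Therefore
$$\begin{aligned}
\Lambda_1&=200,\\
\Lambda_2&=100h(.4)+50h(.2)>133.19,\\
\Lambda_3&=40h(.2)+6h(\tfrac13)+10h(.35)+25h(.3)+16h(\tfrac18)>74.45,\\
\Lambda_4&=5h(.09)+6h(.15)+7h(.45)+5h(.1)+10h(.4)+5h(.2)>28.45,\\
\Lambda_5&=3h(.4)+11.5h(.2)+1.5h(\tfrac2{15})>12.06,\\
\Lambda_6&=35h(.3)+4h(\tfrac38)+20h(\tfrac14)+20h(.4)+7h(\tfrac17)>74.44.
\end{aligned}$$
The weighted totals are $\sum w\cdot\text{area}=263$, $\sum wE=159.26$ and $\sum w\Lambda>465.11$. By (14),
$$r_1=r_2>\frac{465.11}{4\cdot263}>0.4421,\qquad I(X_1X_2;Y)=h\!\left(\frac{159.26}{526}\right)>0.8846.$$
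Since $2\cdot0.4421<0.8846$, Theorem 1 applies. ∎

## 7. A reduction in the other direction

Put $\mathcal C_{TW}(W)=\bigcup_P\mathcal T(P)$. By Fano's inequality and Lemma 7, this is the ordinary capacity region of $W$ as a common-output two-way channel. To my knowledge it is unknown even for $Y=X_1X_2$ with binary inputs [10, 11].

**Proposition 9.** Given $W$ and $0<\eta<1$, one can explicitly construct a MAC $W^\sharp$ with
$$\mathcal C_{TW}(W)\subseteq\mathcal C_{FB}(W^\sharp)\subseteq\mathcal C_{TW}(W)+[0,3\eta]^2.$$

*Proof.* We attach Braverman's equality protocol [15] to the channel. Choose $m$ with $\eta m\ge2\log|\mathcal Y|$. User $i$ inputs $(x_i,k_i)$ with $k_i\in\mathbb F_2^m$. The output is $(Y,\Xi)$, where $Y\sim W(\cdot|x_1,x_2)$.

With probability $1-\eta$, $\Xi$ is blank. Otherwise it consists of a uniformly random invertible matrix $G$ and the bits of $Gk_1$ and $Gk_2$ up to and including their first disagreement. If there is no disagreement, all the bits are included.

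For the first inclusion, use a two-way code for $W$, and draw $k_1=k_2$ uniformly from shared randomness. The mutual information between inputs and output is at least $\eta m\ge2\log|\mathcal Y|\ge R_1+R_2$. So Lemma 6 applies to $W^\sharp$.

For the second inclusion, take a feedback code for $W^\sharp$. It defines a protocol for $W$, because $\Xi$ can be generated by announcements. User 1 announces whether $\Xi$ is blank and, if not, the matrix $G$. The users then announce their bits in turn, sending blanks after the first disagreement.

Let $D$ be the position of that disagreement, with $D=0$ if there is none. For $k_1\neq k_2$, the vector $G(k_1-k_2)$ is uniform among nonzero vectors, so $\Pr(D>j)\le2^{-j}$. Thus $D$ has mean at most 2. Comparison with the geometric distribution gives $H(D)\le3h(\frac13)<3$.

A nonblank $\Xi$ is determined by $G$, $D$ and either one of the $k_i$. The blank indicator and $G$ are independent of the messages and of all earlier outputs. So each $\Xi_t$ contributes at most $3\eta$ to the chain-rule expansion of $I(M_1;Y^n\Xi^n|M_2)$, while the $Y_t$ contribute $J_1$ in total. The same holds for user 2. Fano's inequality gives $R_i\le J_i/n+3\eta+o(1)$, and Lemma 7 completes the proof. ∎

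## References

"IT" denotes *IEEE Transactions on Information Theory*.

1. T. M. Cover and C. S. K. Leung, "An achievable rate region for the multiple-access channel with feedback," IT 27, 1981.
2. F. M. J. Willems, "The feedback capacity region of a class of discrete memoryless multiple access channels," IT 28, 1982.
3. L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," IT 30, 1984.
4. G. Kramer, *Directed Information for Channels with Feedback*, thesis, ETH Zürich, 1998; and "Capacity results for the discrete memoryless network," IT 49, 2003.
5. S. I. Bross and A. Lapidoth, "An improved achievable region for the discrete memoryless two-user multiple-access channel with noiseless feedback," IT 51, 2005.
6. R. Venkataramanan and S. S. Pradhan, "A new achievable rate region for the multiple-access channel with noiseless feedback," IT 57, 2011; arXiv:0901.1892.
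7. R. Tandon and S. Ulukus, "Outer bounds for multiple-access channels with feedback using dependence balance," IT 55, 2009; arXiv:0806.0080.
8. O. Kosut, M. Effros and M. Langberg, "Perfect vs. independent feedback in the multiple-access channel," arXiv:2305.06340.
9. O. Kosut, M. Langberg and M. Effros, "Switched feedback for the multiple-access channel," arXiv:2501.14064.
10. A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," IT 35, 1989.
11. J. P. M. Schalkwijk, "The binary multiplying channel: a coding scheme that operates beyond Shannon's inner bound region," IT 28, 1982; and "On an extension of an achievable rate region for the binary multiplying channel," IT 29, 1983.
12. T. S. Han, "A general coding scheme for the two-way channel," IT 30, 1984.
13. O. Sabag and H. H. Permuter, "An achievable rate region for the two-way channel with common output," Allerton Conference, 2018.
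14. O. Shayevitz and M. Feder, "Optimal feedback communication via posterior matching," IT 57, 2011.
15. M. Braverman, "Interactive information complexity," STOC, 2012.
16. F. M. J. Willems, "On multiple access channels with feedback," IT 30, 1984.
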